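\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\Pfin}{\mathcal P_{\rm fin}}
\newcommand{\Rbar}{\overline{\mathcal R}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[F\o lner sequences and finite block reducible operators]
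{F\o lner sequences and the distance to finite block reducible operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lled\'o and Yakubovich proved that the finite operators of Williams are those which have a proper F\o lner sequence or are finite block reducible. This article determines how far the first alternative is from the second. We prove that an operator has a proper F\o lner sequence if and only if it is a norm limit of finite operators that are not limits of finite block reducible ones. We also find, up to constants, the largest possible distance to the finite block reducible operators of a contraction having $N$ nested finite rank projections with commutators of Schatten norm at most $\rho$. This yields a complete description of the F\o lner rates that force the distance to vanish. For instance, $\|[T,P_n]\|_2=o((\log n)^{1/4})$ does so, and $O((\log n)^{1/4})$ does not.
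\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

F\o lner's criterion detects the amenability of a group by means of finite sets whose boundary is small compared with their size. Connes \cite{Connes} carried this idea over to operators, with finite rank projections in place of finite sets. Throughout, $\cH$ is a complex separable Hilbert space of infinite dimension, operators are bounded and projections are orthogonal. We write $\Pfin(\cH)$ for the set of non-zero finite rank projections and $\|\cdot\|_p$, $1\le p<\infty$, for the Schatten norms.

\begin{definition}
For $P\in\Pfin(\cH)$ put $\phi(T,P)=\|[T,P]\|_2/\|P\|_2$. A proper F\o lner sequence for $T$ is a sequence $\{P_n\}\subset\Pfin(\cH)$ that increases strongly to $1$ and satisfies $\phi(T,P_n)\to0$. The class of operators having such a sequence is denoted by $\cW_+$.
\end{definition}

Two more classes appear in this article. Following Williams \cite{Williams}, $T$ is \emph{finite} if $\|[T,X]-1\|\ge1$ for every operator $X$. It is \emph{finite block reducible} if it commutes with some $P\in\Pfin(\cH)$. We denote these classes by $\cF$ and $\cR$. Williams showed that the norm closure $\Rbar$ is contained in $\cF$, and the question whether $\Rbar=\cF$ goes back to his work (see also \cite{Herrero}). The theorem of Lled\'o and Yakubovich \cite[Theorem~4.1]{LY}, reviewed in \cite{ALY}, states that
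\begin{equation}\label{eq:LY}
\cF=\cR\cup\cW_+ .
\end{equation}
Thus the question is whether a proper F\o lner sequence forces the vanishing of
\[
q(T):=\dist(T,\cR).
\]

Ozawa \cite{Ozawa} has recently proved that the hyperfinite II$_1$ factor is not quasidiagonal, and Moradi \cite{Moradi} has given a related construction of amenable traces that are not quasidiagonal. An operator in $\cF\setminus\Rbar$ can be extracted from Ozawa's theorem, so we claim no novelty for the bare inequality $\cF\ne\Rbar$. In the positive direction, Berg's technique \cite{Berg} produces almost reducing projections for weighted shifts and band operators with recurrent coefficients \cite{Smucker,Brown}. Our aim is to settle two questions that these results leave open: how large is $\cF\setminus\Rbar$, and exactly how good must a F\o lner sequence be in order to force $q(T)=0$?

Section~\ref{sec:basic} collects some standard facts. In Sections~\ref{sec:upper} and~\ref{sec:examples} we answer the second question. For $N\in\N$ and $\rho>0$ put
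\[
\Psi_p(N,\rho)=\min\Big\{\rho,\ \frac1{\log\big(2+\rho^{-2p}\log N\big)}\Big\}.
\]
Theorems~\ref{thm:upper} and~\ref{thm:lower} show that
\begin{itemize}
\item[] \emph{if a contraction $T$ satisfies $\|[T,P_n]\|_p\le\rho$ for some $P_1<\dots<P_N$ in $\Pfin(\cH)$, then $q(T)\le C_p\Psi_p(N,\rho)$; and for all $N$ and $\rho$ this bound is attained, up to a constant, by an operator in $\cW_+$.}
\end{itemize}
No band structure is assumed. In Theorem~\ref{thm:rates} we obtain a necessary and sufficient condition on an arbitrary sequence of bounds for $\|[T,P_n]\|_p$ to force $T\in\Rbar$. Table~\ref{tab} displays two special cases.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|}
\hline
Bound on $\|[T,P_n]\|_p$ & Forces $T\in\Rbar$ & Does not force $T\in\Rbar$\\
\hline\hline
in terms of $n$ & $o\big((\log n)^{1/2p}\big)$ & $O\big((\log n)^{1/2p}\big)$\\
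\hline
in terms of $\rank P_n$ & $O(1)$ & any function tending to $\infty$\\
\hline
\end{tabular}
\vskip2mm
\caption{Strictly increasing proper F\o lner sequences.}\label{tab}
\end{table}

In Section~\ref{sec:relation} we answer the first question. Equation \eqref{eq:LY} gives $\cF\setminus\Rbar\subset\cW_+$, and Theorem~\ref{thm:generic} sharpens this to
\[
\cW_+=\overline{\cF\setminus\Rbar}.
\]
So approximation by finite block reducible operators fails on a dense open subset of $\cW_+$. Finally, Section~\ref{sec:hypo} contains an elementary complement: the optimal rate in the theorem \cite[Theorem~5.1]{LY} that essentially hyponormal operators belong to $\cW_+$.

Several ideas come from earlier work. Lemma~\ref{lem:glue} is a coordinate-free form of Berg's technique. The use of property (T) against quasidiagonality is due to Wassermann \cite{Wassermann}. Sequences of irreducible representations of $SL_3(\mathbb Z)$ with bounded dimension ratios, linked by isometries, are taken from \cite{Ozawa}, and Hilbert--Schmidt estimates for almost commuting projections on such ``ladders'' occur in \cite{Moradi}. The exponent $2p$ reflects the fact that there are $\exp(cd^2)$, and no more than $\exp(Cd^2)$, well separated quantum expanders in dimension $d$; see Pisier \cite{Pisier}. We prove directly the versions that we need.

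\section{Basic properties of almost reducing projections}\label{sec:basic}

The letters $c,C$ denote positive absolute constants which may change from line to line. For an operator $X$, the notation $X=O(t)$ means $\|X\|\le Ct$.

By \cite[Proposition~2.2]{LY}, $T\in\cW_+$ if and only if for all $\eps>0$ and $n\in\N$ there is $P\in\Pfin(\cH)$ with $\rank P\ge n$ and $\phi(T,P)<\eps$. Since $|\phi(T,P)-\phi(T',P)|\le2\|T-T'\|$, the class $\cW_+$ is closed.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] $q(T)=\inf\{\|[T,Q]\|:Q\in\Pfin(\cH)\}$.
\item[(ii)] If $Q$ is a projection, $Y=Y^*$ and $\|Y-Q\|\le\eps<1/2$, then $\|\chi_{[1/2,\infty)}(Y)-Q\|\le2\eps$. In particular, if $Q\in\Pfin(\cH)$ and $E$ is a projection with $\|[E,Q]\|\le\eps$, then some element of $\Pfin(\cH)$ within $2\eps$ of $Q$ commutes with $E$.
\item[(iii)] If $g$ is smooth and $g'$ has compact support, then $\|[g(Y),X]\|\le C_g\|[Y,X]\|$ for all $X$ and all $Y=Y^*$.
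\end{itemize}
\end{lemma}

\begin{proof}
(i) Deleting the off-diagonal corners of $T$ with respect to $Q$ changes $T$ by $\|[T,Q]\|$. Conversely, $\|[X,Q]\|=\frac12\|[X,2Q-1]\|\le\|X\|$ for every $X$; take $X=T-T'$, where $T'$ commutes with $Q$.

(ii) The spectrum of $Y$ is within $\eps$ of $\{0,1\}$. For the second assertion take $Y=EQE+(1-E)Q(1-E)$.

(iii) Write $g(t)=g(0)+\int h(s)(e^{ist}-1)s^{-1}\,ds$ with $h\in L^1(\mathbb R)$, and use $\|[e^{isY},X]\|\le|s|\,\|[Y,X]\|$.
\end{proof}

\section{Operators with long chains of F\o lner projections}\label{sec:upper}

This section is devoted to the upper bound.

\begin{theorem}\label{thm:upper}
Let $1\le p<\infty$, $\rho>0$ and $\|T\|\le1$. If there are $P_1<\dots<P_N$ in $\Pfin(\cH)$ with $\|[T,P_n]\|_p\le\rho$ for all $n$, then
\[
q(T)\le C_p\,\Psi_p(N,\rho),
\]
where $C_p$ depends only on $p$.
\end{theorem}

We will find two members $P<P'$ of the chain near which $T$ looks the same, and glue together the two ends of $P'-P$. We begin with the gluing.

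Write $T=A+iB$, where $A,B$ are selfadjoint contractions. If $w$ is a word in three letters, of length $|w|\ge0$, and $S$ is an operator, let $w(S)$ be the product obtained by substituting $A,B,S$ for the letters. Then $w(-S)=\operatorname{sgn}(w)w(S)$, where $\operatorname{sgn}(w)=\pm1$ according to the parity of the number of occurrences of the third letter. In the next two lemmas $\ell\ge\ell_0$ is an integer, where $\ell_0$ is a sufficiently large absolute constant.

\begin{lemma}\label{lem:glue}
Let $R\in\Pfin(\cH)$, $S=2R-1$ and $\delta=2^{-\ell}$. Suppose that there are a contraction $Z\colon\C^k\to\cH$ and a selfadjoint unitary $\sigma$ on $\C^k$ such that
\begin{itemize}
\item[(a)] for $X=A,B$ there is $N_X\colon\cH\to\C^k$ with $\|N_X\|\le2$ and $\|[X,R]-ZN_X\|\le\delta$;
\item[(b)] $\|\sigma Z^*w(S)Z\sigma-Z^*w(-S)Z\|\le\delta$ whenever $|w|\le\ell$.
\end{itemize}
Then $q(T)\le C/\ell$.
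\end{lemma}

\begin{proof}
\emph{Step 1: a local symmetry.} Let $\{e_w\}$ be the standard basis of the $\ell^2$ space over all words. On its tensor product with $\C^k$ define
\[
\Omega(e_w\otimes\xi)=12^{-|w|}w(S)Z\xi\in\cH,\qquad
\Sigma(e_w\otimes\xi)=\operatorname{sgn}(w)\,e_w\otimes\sigma\xi .
\]
As there are $3^n$ words of length $n$, the operator $\Omega$ is compact. Put $(X_1,X_2,X_3)=(A,B,S)$ and let $L_i$ be the isometry which prefixes the $i$-th letter to $w$. Then
\begin{equation}\label{eq:shift}
X_i\Omega=12\,\Omega L_i .
\end{equation}
The selfadjoint unitary $\Sigma$ commutes with $L_1,L_2$ and anticommutes with $L_3$.

The $(v,w)$ block of $\Sigma\Omega^*\Omega\Sigma-\Omega^*\Omega$ has norm at most $12^{-n}\delta$ if $n=|v|+|w|\le\ell$, by (b), and at most $2\cdot12^{-n}$ in any case. There are $(n+1)3^n\le6^n$ blocks for each $n$. Hence
\[
\|\Sigma\Omega^*\Omega\Sigma-\Omega^*\Omega\|\le4\delta,
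\qquad\text{and so}\qquad
\big\|\Sigma|\Omega|\Sigma-|\Omega|\big\|\le2\delta^{1/2}.
\]
Let $\Omega=U|\Omega|$ be the polar decomposition and put $\theta=U\Sigma U^*$. This selfadjoint contraction satisfies $\|\theta\Omega-\Omega\Sigma\|\le2\delta^{1/2}$ and $\|[\theta,\Omega\Omega^*]\|\le4\delta$. By \eqref{eq:shift},
\begin{equation}\label{eq:local}
[A,\theta]\Omega,\quad[B,\theta]\Omega,\quad(S\theta+\theta S)\Omega,\quad(\theta^2-1)\Omega
\qquad\text{are all }O(\delta^{1/2}).
\end{equation}

\emph{Step 2: a cut-off.} Put $G=\Omega\Omega^*+\delta^{1/2}$. By \eqref{eq:shift}, $X_iGX_i\le144\,G$, so $\|G^{\mp1/2}X_iG^{\pm1/2}\|\le12$. By the three lines theorem, $\|G^zX_iG^{-z}\|\le12$ for $|\re z|\le1/2$, and Cauchy's estimate at $z=0$ gives $\|[\log G,X_i]\|\le24$. The formula $\log G=\int_0^\infty((1+t)^{-1}-(G+t)^{-1})\,dt$ gives $\|[\log G,\theta]\|\le4\delta^{1/2}$.

Fix a smooth $g\colon\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1/8]$ and to $0$ on $[1/4,\infty)$, and put $f=g(\log G/\log\delta)$. Write $\equiv$ for equality up to $O(1/\ell)$. By Lemma~\ref{lem:basic}(iii),
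\[
[f,A]\equiv[f,B]\equiv[f,S]\equiv[f,\theta]\equiv0 .
\]
On the range of $f$ we have $\Omega\Omega^*\ge\delta^{1/4}-\delta^{1/2}\ge\delta^{1/4}/2$. Thus $f$ has finite rank and $f^2\le2\delta^{-1/4}\Omega\Omega^*$. Now \eqref{eq:local} yields
\[
[A,\theta]f\equiv[B,\theta]f\equiv(S\theta+\theta S)f\equiv(\theta^2-1)f\equiv0 .
\]
On the range of $1-f$ we have $G\le\delta^{1/8}$, so $\|(1-f)Z\|\le\|(1-f)\Omega\|\le\delta^{1/16}$. By (a), $(1-f)[X,S]\equiv0$ for $X=A,B$.

\emph{Step 3: the projection.} For $0\le t\le1$ let $S_t$ be the real part of $(1-tf)S+t\theta f$. The preceding relations give
\[
S_t\equiv(1-tf)S+t\theta f,\qquad S_t^2\equiv(1-tf)^2+t^2f^2\ge\tfrac12 .
\]
So $S_t^2\ge1/4$ if $\ell_0$ is large, and $Q_t=\chi_{(0,\infty)}(S_t)$ is a norm continuous path of projections with $Q_0=R$. In particular $Q_1\in\Pfin(\cH)$. For $X=A,B$ we have
\[
[X,S_1]\equiv(1-f)[X,S]+[X,\theta]f\equiv0 .
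\]
Because of the spectral gap, $Q_1$ is a fixed smooth function of $S_1$, and Lemma~\ref{lem:basic}(iii) gives $[T,Q_1]\equiv0$.
\end{proof}

The pigeonhole principle provides many members of a long chain near which $T$ looks the same. However, $T$ may connect distant parts of the chain, and the next lemma has to choose two members for which these connections cancel.

\begin{lemma}\label{lem:select}
There is an absolute constant $C_0\ge1$ with the following property. Let $r\in\N$, $\eta=4^{-\ell}$, and let $\cN\subset\Pfin(\cH)$ be a finite chain with $\log|\cN|\ge C_0^\ell r^2$. Suppose that for each $P\in\cN$ there is an isometry $Z_P\colon\C^r\to\cH$ with
\begin{equation}\label{eq:cut}
\|(1-Z_PZ_P^*)[X,P]\|\le\eta,\qquad X=A,B .
\end{equation}
Then there exist $R,Z,\sigma$ satisfying the hypotheses of Lemma~\ref{lem:glue}.
\end{lemma}

\begin{proof}
Define the integers $s=r\eta^{-2}$, $D=3^{\ell+1}s$, $K=D\eta^{-2}$ and $M=(s+2)^2$. For $0\le k\le s$, let $\Pi_k$ be the projection onto the first $k$ coordinates of $\C^s$.

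\emph{Step 1: types.} Fix $P\in\cN$. We claim that there is an isometry $W_P\colon\C^s\to\cH$ such that for each $Q\in\cN$ some $k=k_P(Q)$ satisfies
\begin{equation}\label{eq:greedy}
\|QZ_P-W_P\Pi_kW_P^*Z_P\|\le\eta .
\end{equation}
Run through the $Q\in\cN$ in increasing order, choosing orthonormal vectors as follows. Let $E\le Q$ be the projection onto the span of the vectors chosen so far. As long as $\|(Q-E)Z_P\|>\eta$, add a unit vector $x\in(Q-E)\cH$ with $\|Z_P^*x\|>\eta$. Since $\|Z_P\|_2^2=r$, at most $s$ vectors are ever chosen. Complete them to an orthonormal list of $s$ vectors and take these as the columns of $W_P$. This proves the claim.

The \emph{type} of $P$ is the list of contractions
\[
W_P^*Z_P,\qquad W_P^*\,w(2P-1)\,W_P\quad(|w|\le\ell).
\]
It lies in the unit ball, for the maximum of the operator norms, of a real vector space of dimension at most $2Ds$. By the usual volume estimate, this ball is covered by at most $(5/\eta)^{2Ds}$ sets of diameter at most $\eta$. For a suitable absolute $C_0$,
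\[
\log\big((5/\eta)^{2Ds}(M^K+1)\big)\le C_0^\ell r^2 .
\]
So $\cN$ contains a chain $P_0<P_1<\dots<P_{M^K}$ whose types are within $\eta$ of each other.

\emph{Step 2: a scale.} Let $E_P$ be the projection onto the span of the ranges of $Z_P$ and of all $w(2P-1)W_P$, $|w|\le\ell$. Then $\rank E_P\le D$. For an interval of integers $I=(a,b]$ put $R_I=P_b-P_a$. Divide $(0,M^K]$ into $M$ equal intervals, called its children, and continue in this way down to singletons. Call a child $I'$ of $I$ \emph{good} if
\begin{equation}\label{eq:good}
\|(R_I-R_{I'})E_{P_n}\|\le\eta\qquad\text{for some }n\in I' .
\end{equation}
There is an interval with $M$ good children. Otherwise we could descend through $K$ children that are not good to a singleton $\{n\}$. The $K$ differences $R_I-R_{I'}$ along this descent are mutually orthogonal, and we would get $D\ge\|E_{P_n}\|_2^2>K\eta^2=D$.

Fix such an interval $I=(a,b]$. Its children give mutually orthogonal projections, so at most $2s$ of them satisfy $\|R_{I'}Z_{P_a}\|>\eta$ or $\|R_{I'}Z_{P_b}\|>\eta$. Discard these. For the others, the adjoint of \eqref{eq:cut} gives
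\begin{equation}\label{eq:far}
\|(1-R_I)XR_{I'}\|=\|(1-R_I)[X,P_b-P_a]R_{I'}\|\le4\eta,\qquad X=A,B .
\end{equation}
To each remaining child $I'=(a',b']$ attach an index $n$ as in \eqref{eq:good} and the pair $(k_{P_n}(P_{a'}),k_{P_n}(P_{b'}))$. More than $(s+1)^2$ children remain, so two of them have the same pair $(k,k')$. Let $P<P'$ be the two corresponding projections $P_n$, and $F,F'$ the two corresponding projections $R_{I'}$. Put
\begin{gather*}
Y=FZ_P,\qquad Y'=F'Z_{P'},\\
V=(\Pi_{k'}-\Pi_k)W_P^*Z_P,\qquad V'=(\Pi_{k'}-\Pi_k)W_{P'}^*Z_{P'} .
\end{gather*}
These are contractions, and by Step 1
\begin{equation}\label{eq:V}
\|Y-W_PV\|\le2\eta,\qquad\|Y'-W_{P'}V'\|\le2\eta,\qquad\|V-V'\|\le\eta .
\end{equation}
Let $R=P'-P$, $S=2R-1$ and $Z=(Y\ \ Y')\colon\C^r\oplus\C^r\to\cH$, and let $\sigma$ exchange the two summands. Since $FF'=0$, the operator $Z$ is a contraction.

\emph{Step 3: condition} (b). Put $Y_w=w(2P-1)Y$ and $Y'_w=w(2P'-1)Y'$. We claim that
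\begin{equation}\label{eq:stay}
\|(1-F)Y_w\|\le7|w|\eta,\qquad\|(1-F')Y_w'\|\le7|w|\eta\qquad(|w|\le\ell).
\end{equation}
The two proofs are the same. By \eqref{eq:V} and \eqref{eq:good}, $\|(R_I-F)Y_w\|\le3\eta$ for all $|w|\le\ell$. Now use induction on $|w|$, the empty word being trivial. The letter $2P-1$ commutes with $F$. For $X=A,B$ and $|w|<\ell$,
\[
(1-F)XY_w=(R_I-F)XY_w+(1-R_I)XFY_w+(1-R_I)X(1-F)Y_w
\]
has norm at most $3\eta+4\eta+7|w|\eta$, by \eqref{eq:far}. This proves \eqref{eq:stay}.

Since $F\le P'$ and $PF'=0$, we have $-SF=(2P-1)F$ and $SF'=(2P'-1)F'$. Replacing one letter at a time and using \eqref{eq:stay}, we obtain
\[
w(-S)Y=Y_w+O(\ell^2\eta),\qquad w(S)Y'=Y_w'+O(\ell^2\eta).
\]
By \eqref{eq:stay} again, the off-diagonal blocks of $Z^*w(\pm S)Z$ are $O(\ell^2\eta)$. By \eqref{eq:V} and the closeness of the types,
\begin{align*}
Y^*w(-S)Y&=V^*W_P^*w(2P-1)W_PV+O(\ell^2\eta)\\
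&=V'^*W_{P'}^*w(2P'-1)W_{P'}V'+O(\ell^2\eta)=Y'^*w(S)Y'+O(\ell^2\eta).
\end{align*}
Multiplication by $\operatorname{sgn}(w)$ gives the same relation with $S$ and $-S$ exchanged. As $C\ell^2\eta\le2^{-\ell}$ for large $\ell$, condition (b) holds.

\emph{Step 4: condition} (a). Let $X\in\{A,B\}$. By \eqref{eq:cut} and \eqref{eq:good}, $R_I[X,P]=YZ_P^*[X,P]+O(\eta)$, and likewise for $P'$. Therefore
\begin{equation}\label{eq:inside}
R_I[X,R]=ZN_X+O(\eta),\qquad N_X=\begin{pmatrix}-Z_P^*[X,P]\\ Z_{P'}^*[X,P']\end{pmatrix},\qquad\|N_X\|\le2 .
\end{equation}
It follows that $(R_I-F-F')[X,R]=O(\eta)$ and, taking adjoints, $[X,R]R_I=[X,R](F+F')+O(\eta)$. Since $R\le R_I$ and $R$ commutes with $F+F'$,
\[
(1-R_I)[X,R]=(1-R_I)[X,R]R_I=(1-R_I)X(F+F')R+O(\eta),
\]
which is $O(\eta)$ by \eqref{eq:far}. Together with \eqref{eq:inside}, this gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
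By Lemma~\ref{lem:basic}(i), $q(T)\le\min\{1,\rho\}$. Put $h=\rho^{-2p}\log N$ and $C_1=9\cdot16^pC_0$. We may assume that $h\ge C_1^{\ell_0}$. Let $\ell$ be the largest integer with $C_1^\ell\le h$. It suffices to show that $q(T)\le C/\ell$, and this is clear if $\rho\le\eta=4^{-\ell}$.

Suppose that $\rho>\eta$. The operators $[A,P_n]$ and $[B,P_n]$ have $p$-norm at most $\rho$, so each has at most $(\rho/\eta)^p$ singular values exceeding $\eta$. Hence \eqref{eq:cut} can be arranged with $r=\lceil2(\rho/\eta)^p\rceil\le3(\rho/\eta)^p$. Since $C_0^\ell r^2\le C_1^\ell\rho^{2p}\le\log N$, Lemmas~\ref{lem:select} and~\ref{lem:glue} apply.
\end{proof}

\section{Examples of finite operators and optimal rates}\label{sec:examples}

We show next that Theorem~\ref{thm:upper} is sharp for all values of the parameters.

\begin{theorem}\label{thm:lower}
Let $1\le p<\infty$, $N\in\N$ and $\rho>0$. There is a contraction $T$ with a proper F\o lner sequence, $N$ distinct members of which satisfy $\|[T,P]\|_p\le\rho$, such that $q(T)\ge c\,\Psi_p(N,\rho)$.
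\end{theorem}

The group $SL_3(\mathbb Z)$ has property (T) \cite{BHV}: there are a finite subset $\mathcal G$ and $\kappa>0$ such that, for every unitary representation $\pi$ and every vector $\xi$,
\begin{equation}\label{eq:T}
\dist(\xi,\{\text{invariant vectors}\})\le\kappa^{-1}\max_{g\in\mathcal G}\|\pi(g)\xi-\xi\| .
\end{equation}
For each prime $n$ the group acts doubly transitively on the projective plane over $\mathbb F_n$, and so has an irreducible unitary representation of dimension $n^2+n$. By Bertrand's postulate there is a sequence of primes, starting at $2$, with consecutive ratios in $(2,4)$. This gives irreducible representations $\pi_m$ on $\C^{D_m}$, $m\ge0$, with
\[
D_0=6,\qquad3D_m\le D_{m+1}\le16D_m .
\]
Many copies of $\pi_m$ will be told apart by attaching the following labels to them.

\begin{lemma}\label{lem:labels}
For $d\ge6$ there are at least $\exp(d^2/16)$ contractions on $\C^d$ whose mutual Hilbert--Schmidt distances are at least $\sqrt d/8$.
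\end{lemma}

\begin{proof}
Let $G$ be a $d\times d$ matrix of independent random signs. The real unit sphere has a $1/4$-net with at most $9^d$ points, and $\|G\|\le2\max|\langle Gx,y\rangle|$ over $x,y$ in the net. By Hoeffding's inequality, $\|G\|>8\sqrt d$ with probability at most $2\cdot81^de^{-8d}\le1/2$. By the same inequality, $G$ differs from a given sign matrix in at most $d^2/4$ entries with probability at most $\exp(-d^2/8)$. So a maximal family of sign matrices of norm at most $8\sqrt d$, any two differing in more than $d^2/4$ entries, has at least $\frac12\exp(d^2/8)\ge\exp(d^2/16)$ members. Divide them by $8\sqrt d$.
\end{proof}

Consider integers $m_j\ge0$ with $|m_{j+1}-m_j|\le1$, called \emph{levels}, and \emph{weights} $0<v_j\le1$, where $j\in\N$. Let $J\subset\N$ be an infinite set of \emph{marked} indices. Put $d_j=D_{m_j}$ and $\cK=\bigoplus_j\C^{d_j}$. Let $1_j$ be the projection onto the $j$-th summand and $U=\sum_{j\in J}1_j$.

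\begin{definition}
These data, together with an operator $W$ on $\cK$, form an $L$-ladder if
\begin{itemize}
\item[(L1)] for each $m$, at most $\exp(D_m^2/16)$ marked indices have level $m$;
\item[(L2)] $\sum_{i\le j<i'}v_j^{-1}\le L$ for any two consecutive marked indices $i<i'$;
\item[(L3)] $W^*W=1-U$ and $UW=W$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:ladder}
There is an absolute constant $k\in\N$ such that every $L$-ladder admits a contraction $T$ on $\cK\otimes\C^k$ with $q(T)\ge c/L$ and with the following properties.
\begin{itemize}
\item[(i)] If $W=0$, then $T$ is block tridiagonal with respect to the summands $\C^{d_j}\otimes\C^k$.
\item[(ii)] If $P=1_1+\dots+1_j$ commutes with $W$, then $\|[T,P\otimes1]\|_p\le v_j(d_j/6)^{1/p}$ for all $p\ge1$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\pi=\bigoplus_j\pi_{m_j}$ and $Z=\bigoplus_jZ_j$. Here $Z_j=0$ for $j\notin J$, while marked indices of the same level receive distinct contractions $Z_j$ from Lemma~\ref{lem:labels}. Let $V_j\colon\C^{d_j}\to\C^{d_{j+1}}$ be an isometry or a coisometry, and put $V=\sum_jv_jV_j$. Let
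\[
\mathcal T=\pi(\mathcal G)\cup\{Z,U,V,W\}.
\]
We first prove that
\begin{equation}\label{eq:tuple}
\eps:=\max_{X\in\mathcal T}\|[X,Q]\|\ge c/L\qquad\text{for all }Q\in\Pfin(\cK).
\end{equation}
Suppose that $L\eps$ is smaller than a suitable absolute constant; note that $L\ge1$. By Lemma~\ref{lem:basic}(ii) we may assume that $Q$ commutes with $U$, at the cost of replacing $\eps$ by $5\eps$. Put $Q_j=1_jQ1_j$ and $t_j=\Tr(Q_j)/d_j\in[0,1]$.

\emph{Step 1: the numbers $t_j$ vary slowly.} Apply \eqref{eq:T} to conjugation by $\pi_{m_j}$. By Schur's lemma, $\|Q_j-t_j1_j\|_2\le C\eps\sqrt{d_j}$. Moreover, $v_j(V_jQ_j-Q_{j+1}V_j)=1_{j+1}[V,Q]1_j$ has norm at most $\eps$. Since $\|V_j\|_2^2\ge\max\{d_j,d_{j+1}\}/16$, it follows that
\begin{equation}\label{eq:slow}
|t_j-t_{j+1}|\le C\eps/v_j .
\end{equation}

\emph{Step 2: a spectral gap.} For a Hilbert--Schmidt operator $Y=UYU$, let $\Delta Y=\sum_{j\in J}d_j^{-1}\Tr(Y1_j)1_j$ be its orthogonal projection onto the closed span of the $1_j$, $j\in J$. We claim that
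\begin{equation}\label{eq:gap}
\|Y-\Delta Y\|_2\le C\mu,\qquad\text{where }\mu=\max_{X\in\pi(\mathcal G)\cup\{Z\}}\|[X,Y]\|_2 .
\end{equation}
By \eqref{eq:T} there is a Hilbert--Schmidt operator $Y'=UY'U$ commuting with $\pi$ such that $\|Y-Y'\|_2\le\mu/\kappa$. Its $(i,j)$ block is a scalar $y_{ij}$ if $m_i=m_j$, and zero otherwise. Hence
\[
(1+2/\kappa)^2\mu^2\ge\|[Z,Y']\|_2^2=\sum_{i,j\in J,\ m_i=m_j}|y_{ij}|^2\|Z_i-Z_j\|_2^2\ge\tfrac1{64}\|Y'-\Delta Y'\|_2^2 ,
\]
which proves \eqref{eq:gap}.

\emph{Step 3: proof of \eqref{eq:tuple}.} For $j\in J$ take $Y=Q1_j$ in \eqref{eq:gap}. Since $1_j$ commutes with $\pi$ and $Z$, we have $\mu\le\eps\sqrt{d_j}$, and so $t_j(1-t_j)\le C\eps^2$. Thus $t_j\notin(1/4,3/4)$ for marked $j$. By \eqref{eq:slow} and (L2), the values at consecutive marked indices differ by less than $1/2$. Also $t_j\to0$, because $\sum_jd_jt_j=\rank Q<\infty$. Therefore $t_j\le1/4$ for all $j\in J$.

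Now take $Y=QU$, a projection of rank $n=\sum_{j\in J}d_jt_j$. The commutators in \eqref{eq:gap} have norm at most $\eps$ and rank at most $2n$. Consequently
\[
\tfrac34n\le\sum_{j\in J}d_jt_j(1-t_j)=\|Y-\Delta Y\|_2^2\le C\eps^2n ,
\]
which forces $QU=0$. By (L3), $QW=0$ and $\|WQ\|=1$. This contradicts $\|[W,Q]\|\le\eps$ and proves \eqref{eq:tuple}.

\emph{Step 4: a single operator.} Let $k=2|\mathcal G|+8$, and let $X_1,\dots,X_k$ list the real and imaginary parts of the members of $\mathcal T$. With $e_{ab}$ the matrix units of $M_k$, put
\[
T_0=\sum_{a=1}^k(a+iX_a)\otimes e_{aa}+i\sum_{a=1}^{k-1}1\otimes(e_{a,a+1}+e_{a+1,a}),\qquad T=\frac{T_0}{24(k+3)} .
\]
Each $1\otimes e_{aa}$ is a polynomial in $\re T_0$, and $1\otimes e_{a,a+1}$ is a corner of $\im T_0$. So all $1\otimes e_{ab}$ and $X_a\otimes e_{aa}$ are $*$-polynomials in $T$, and these polynomials do not depend on the ladder.

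Let $Q\in\Pfin(\cK\otimes\C^k)$, with $\eps=\|[T,Q]\|$ small. Averaging $Q$ over the unitary group of $1\otimes M_k$ gives a selfadjoint finite rank operator $Y\otimes1$ within $C\eps$ of $Q$. By Lemma~\ref{lem:basic}(ii), some $Q_0\in\Pfin(\cK)$ satisfies $\|Q_0\otimes1-Q\|\le C\eps$. Then $\|[X_a,Q_0]\|\le C\eps$ for all $a$, and \eqref{eq:tuple} gives $\eps\ge c/L$. Hence $q(T)\ge c/L$.

Property (i) is clear. In (ii), $P$ commutes with all members of $\mathcal T$ except $V$, and $[V,P]=v_jV_j$. So $[T,P\otimes1]$ has rank at most $4d_j$ and norm at most $v_j/24$, which gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $u=\max\{\rho,1\}$, $v=\min\{\rho,1\}$ and $t=\lceil\log_2(2+u^{-2p}\log N)\rceil$. A \emph{hump of base $m$} is the string of levels
\[
m,\ m+1,\ \dots,\ m+t,\ \dots,\ m+1,\ m,
\]
with only the top level marked. For $m=0,1,2,\dots$ in turn, concatenate $N_m=\lfloor\exp(D_{m+t}^2/16)\rfloor$ humps of base $m$. Give weight $v$ to the last index of each hump and weight $1$ to all others. Since $2\sum_{i<t}D_{m+i}\le D_{m+t}$, we can let $W$ map the unmarked summands of each hump isometrically into its top summand. This is a $(2t+1/v)$-ladder, so Proposition~\ref{prop:ladder} gives a contraction with
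\[
q(T)\ge\frac c{2t+1/v}\ge c'\,\Psi_p(N,\rho).
\]

Consider the projections $P\otimes1$ of Proposition~\ref{prop:ladder}(ii), where $j$ runs through the last indices of the humps. They increase to $1$. For a hump of base $m\ge1$ we have $\|[T,P\otimes1]\|_2^2\le D_m$ and $\rank P\ge N_{m-1}\ge\lfloor\exp(D_m^2/16)\rfloor$. So they form a proper F\o lner sequence.

Let $m$ be maximal with $D_m\le6u^p$. The $N_m$ humps of base $m$ give projections with $\|[T,P\otimes1]\|_p\le vu=\rho$. Finally $D_{m+t}\ge3^{t-1}D_{m+1}>2\cdot3^tu^p$, so $D_{m+t}^2/16\ge2^tu^{2p}\ge\log N$ and $N_m\ge N$.
\end{proof}

We can now decide every rate. Infinite bounds are allowed below, so that the statement covers arbitrarily sparse F\o lner sequences.

\begin{theorem}\label{thm:rates}
Let $P_n$ be the projection onto the first $n$ vectors of an orthonormal basis of $\cH$. For $1\le p<\infty$ and any sequence $b_n\in(0,\infty]$, the following assertions are equivalent.
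\begin{itemize}
\item[(i)] Every operator $T$ with $\|[T,P_n]\|_p\le b_n$ for all $n$ belongs to $\Rbar$.
\item[(ii)] Every such operator for which $\{P_n\}$ is a proper F\o lner sequence belongs to $\Rbar$.
\item[(iii)] $\displaystyle\limsup_{\rho\to\infty}\ \rho^{-2p}\log\#\{n:b_n\le\rho\}=\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:upper}, applied to $T/\max\{1,\|T\|\}$, shows that (iii) implies (i). Clearly (i) implies (ii).

Suppose that (iii) fails. Put $\beta_n=\min\{b_n^p,\sqrt n\}$ and $\nu(t)=\#\{n:\beta_n\le t\}$. Then $\inf\beta_n>0$, and there is $a>0$ with $\nu(t)\le\exp(at^2)$ for all $t>0$. With $k$ as in Proposition~\ref{prop:ladder} and a large $\lambda\ge6/\inf\beta_n$, define
\[
g(x)=\inf_n\Big(\lambda\beta_n+\frac{|x-n|}{2k}\Big)\ge6 .
\]
Starting from $x_0=0$, let $m_j$ be maximal with $d_j=D_{m_j}\le g(x_{j-1})$, and put $x_j=x_{j-1}+kd_j$. As $g$ has Lipschitz constant $1/(2k)$,
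\[
\tfrac12\le g(x)/g(x_{j-1})\le\tfrac32\qquad\text{for }x_{j-1}\le x\le x_j .
\]
Since $D_{m+1}\ge3D_m$, this gives $|m_{j+1}-m_j|\le1$. It also gives
\begin{equation}\label{eq:size}
d_j\le2g(n)\le2\lambda\beta_n\qquad\text{for }x_{j-1}<n\le x_j .
\end{equation}

If $m_j=m$, then $g(x_{j-1})<16D_m$, so $x_{j-1}$ is within $32kD_m$ of some $n$ with $\beta_n\le16D_m/\lambda$. The number of indices of level $m$ is therefore at most
\[
(64kD_m+1)\,\nu(16D_m/\lambda).
\]
If $256a/\lambda^2\le1/32$, this is at most $\exp(D_m^2/16)$ for all $m$ beyond an absolute constant. For the remaining $m$ it is zero once $\lambda$ is large enough. Taking $J=\N$, $v_j=1$ and $W=0$, we obtain a $1$-ladder.

Let $T$ be the corresponding block tridiagonal contraction, with the $j$-th summand identified with $(P_{x_j}-P_{x_{j-1}})\cH$, where $P_0=0$. Then $q(T)>0$. For $x_{j-1}<n\le x_j$ the commutator $[T,P_n]$ is supported on the summands $j-1,j,j+1$. By \eqref{eq:size},
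\[
\rank[T,P_n]\le33kd_j\le66k\lambda\beta_n .
\]
Since $\beta_n\le\sqrt n$, we have $\phi(T,P_n)\to0$. Since $\beta_n\le b_n^p$, a small non-zero multiple of $T$ contradicts (ii).
\end{proof}

The middle column of Table~\ref{tab} follows from Theorem~\ref{thm:upper}. For the right column, apply Theorem~\ref{thm:rates} first with $b_n=(\log(n+1))^{1/2p}$. Then, given $\omega(n)\to\infty$, choose $n_1<n_2<\cdots$ with $\omega(n_j)\ge j$, and apply it with $b_{n_j}=j$ and $b_n=\infty$ for all other $n$.

\section{Relation between proper F\o lner sequences and finite block reducible operators}\label{sec:relation}

The examples of the previous section can be inserted into any operator of $\cW_+$ by a small perturbation.

\begin{theorem}\label{thm:generic}
An operator has a proper F\o lner sequence if and only if it is a norm limit of finite operators that do not belong to $\Rbar$.
\end{theorem}

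Fix a sequence $\{P_n\}\subset\Pfin(\cH)$ increasing to $1$, and let
\[
\cA=\{X:\phi(X,P_n)\to0\}.
\]
This is a unital C*-algebra containing the compact operators, and $\cA\subset\cW_+$. Passing to a subsequence can only enlarge it. We keep the notation $\cA$ when we do so.

\begin{lemma}\label{lem:spectral}
Let $A=A^*\in\cA$ and $\eps>0$. After passing to a subsequence, there are finitely many spectral projections $E_a\in\cA$ of $A$ with sum $1$, and distinct real numbers $\alpha_a$, such that $\|A-\sum\alpha_aE_a\|\le\eps$.
\end{lemma}

\begin{proof}
We may assume that the spectral measures $\mu_n$ of $A$ in the states $\Tr(P_n\,\cdot\,)/\Tr P_n$ converge weakly to some $\mu$. Let $\chi$ be the indicator function of an interval whose endpoints are not atoms of $\mu$. For real continuous $g$ we have $g(A)\in\cA$, and so
\[
\limsup_n\phi(\chi(A),P_n)\le2\lim_n\|\chi-g\|_{L^2(\mu_n)}=2\|\chi-g\|_{L^2(\mu)} .
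\]
Hence $\chi(A)\in\cA$. Partition the spectrum by such intervals of length at most $\eps$.
\end{proof}

\begin{lemma}\label{lem:corner}
Let $G\in\cA$ be a projection of infinite rank. After passing to a subsequence, there is $X=GXG\in\cA$ with $q(X|_{G\cH})>0$.
\end{lemma}

\begin{proof}
Put $Y_n=GP_nG$ and $P_n'=\chi_{[1/2,1]}(Y_n)$. Then
\[
\|P_n'-Y_n\|_2^2\le\Tr(Y_n-Y_n^2)=\|(1-G)P_nG\|_2^2=o(\rank P_n).
\]
Fix an orthonormal basis $\{g_j\}$ of $G\cH$ and put $R_0=0$. Inductively choose increasing indices $n_j$ with $\rank P_{n_j}\ge j(1+\rank R_{j-1})$, and let $R_j$ project onto $P'_{n_j}\cH+R_{j-1}\cH+\C g_j$. Then $R_j$ increases to $G$, $\rank R_j\le2\rank P_{n_j}$, and
\begin{equation}\label{eq:corner}
\|P_{n_j}-R_j-(1-G)P_{n_j}(1-G)\|_2=o(\|P_{n_j}\|_2).
\end{equation}
Choose an orthonormal basis of $G\cH$ such that each $R_j\cH$ is spanned by an initial segment of it. Theorem~\ref{thm:rates}, with all $b_n=\infty$, gives an operator $X$ on $G\cH$ with $q(X)>0$ and $\phi(X,R_j)\to0$. Extend it by zero. By \eqref{eq:corner}, $\phi(X,P_{n_j})\to0$.
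\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The class $\cW_+$ is closed and contains $\cF\setminus\Rbar$, by \eqref{eq:LY}. For the converse, let $T=A+iB$, with $A,B$ selfadjoint, have the proper F\o lner sequence $\{P_n\}$, and let $\eps>0$. We will pass to a subsequence finitely many times.

\emph{Step 1: the perturbation.} Choose $E_a,\alpha_a$ for $A$ as in Lemma~\ref{lem:spectral}. Then choose $F_b,\beta_b$ in the same way for $B_0=\sum_aE_aBE_a\in\cA$. The $F_b$ commute with the $E_a$, so $G_{ab}=E_aF_b$ are projections in $\cA$ with sum $1$. If $G_{ab}$ has infinite rank, choose $X_{ab}$ by Lemma~\ref{lem:corner}; otherwise put $X_{ab}=0$. After rescaling, $X=\sum X_{ab}$ has norm smaller than $\eps$ and smaller than a third of every gap between the $\alpha_a$ and between the $\beta_b$. Put
\[
T'=\sum_a\alpha_aE_a+i\sum_b\beta_bF_b+X+i(B-B_0)\in\cA .
\]
Then $\|T-T'\|\le3\eps$. The operator $X$ commutes with all $E_a$ and $F_b$. Thus each $E_a$ is a continuous function of $\re T'=\sum\alpha_aE_a+\re X$, and each $F_b$ is a continuous function of
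\[
\sum_aE_a(\im T')E_a=\sum_b\beta_bF_b+\im X .
\]
It follows that $C^*(T',1)$ contains all $G_{ab}$ and all $X_{ab}$.

\emph{Step 2: location of almost reducing projections.} Let $G_0$ be the sum of those $G_{ab}$ that have finite rank. We claim that there is $\gamma>0$ such that
\begin{equation}\label{eq:trap}
Q\in\Pfin(\cH),\quad\|[T',Q]\|<\gamma\quad\Longrightarrow\quad\|(1-G_0)Q\|\le\tfrac12 .
\end{equation}
Indeed, suppose that $Q_n\in\Pfin(\cH)$ and $\|[T',Q_n]\|\to0$. Then $Q_n$ asymptotically commutes with every element of $C^*(T',1)$. Let $G_{ab}$ have infinite rank. By Lemma~\ref{lem:basic}(ii) there are finite rank projections $Q_n'$ commuting with $G_{ab}$ such that $\|Q_n'-Q_n\|\to0$. The projections $G_{ab}Q_n'$ asymptotically commute with $X_{ab}$, so they are eventually zero by the choice of $X_{ab}$. Hence $\|(1-G_0)Q_n\|\to0$, and the claim follows.

\emph{Step 3: removing the finite dimensional part.} There is a compact $K$ with $\|K\|<\min\{\eps,\gamma/2\}$ such that $T''=T'+K$ is irreducible. To obtain it we argue as in \cite{RR}: use the Weyl--von Neumann theorem to make the real part diagonal with distinct eigenvalues, and then make all matrix entries of the imaginary part non-zero. We have $T''\in\cA\subset\cF$ and $\|T-T''\|\le4\eps$.

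Suppose that $\|[T'',Q_n]\|\to0$ for some $Q_n\in\Pfin(\cH)$. For large $n$, \eqref{eq:trap} gives $Q_nG_0Q_n\ge\frac34Q_n$, so that
\[
\tfrac34\le\tfrac34\Tr Q_n\le\Tr(G_0Q_n)\le\rank G_0 .
\]
A weak limit point of $\{Q_n\}$ is then a non-zero positive trace class operator commuting with $T''$. This contradicts irreducibility. Hence $T''\notin\Rbar$.
\end{proof}

In \cite{LY} the finite operators are divided into the classes $\cW_{0+}=\cR\cap\cW_+$, $\cW_{0-}=\cR\setminus\cW_+$ and $\cW_{1+}=\cW_+\setminus\cR$. Theorem~\ref{thm:generic} and \eqref{eq:LY} give the following topological description of this division.

\begin{corollary}
The class $\cW_{0-}$ is exactly the interior of $\Rbar$ relative to $\cF$. The class $\cW_{0+}$ is nowhere dense in $\cW_+$, and $\cW_{1+}$ contains a dense relatively open subset of $\cW_+$.
\end{corollary}

\section{The optimal rate for essentially hyponormal operators}\label{sec:hypo}

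An operator $T$ is \emph{essentially hyponormal} if $[T^*,T]\ge K$ for some compact selfadjoint $K$. For these operators the commutators can be made to grow arbitrarily slowly, in trace norm and along a whole basis.

\begin{proposition}
Let $T$ be essentially hyponormal and $0<b_n\to\infty$. There is an orthonormal basis whose initial projections $P_n$ satisfy $\|[T,P_n]\|_1\le b_n$ for all $n$. On the other hand, some isometry $S$ satisfies $\|[S,P_n]\|_2\to\infty$ along each of its proper F\o lner sequences.
\end{proposition}

\begin{proof}
After subtracting a point of the left essential spectrum from $T$, we have an orthonormal sequence $\{x_j\}$ with $Tx_j\to0$. Then $\|T^*x_j\|^2\le\|Tx_j\|^2-\langle Kx_j,x_j\rangle\to0$. Pass to a subsequence such that $\sum_j(\|Tx_j\|+\|T^*x_j\|)\le\frac14\inf b_n$ and the projection $E$ onto $\{x_j\}^\perp$ has infinite rank. Then $\|T-ETE\|_1\le\frac14\inf b_n$. Insert an orthonormal basis of $E\cH$ into the sequence $\{x_j\}$, so sparsely that the number $j_n$ of inserted vectors among the first $n$ satisfies $4\|T\|j_n\le b_n$. Then
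\[
\|[T,P_n]\|_1\le2\|T\|j_n+\tfrac12b_n\le b_n .
\]
For the second assertion, let $S$ be the unilateral shift of infinite multiplicity. Then $[S^*,S]$ is a projection of infinite rank, and
\[
\|[S,P_n]\|_2^2\ge\|(1-P_n)SP_n\|_2^2-\|P_nS(1-P_n)\|_2^2=\Tr(P_n[S^*,S])\to\infty .\qedhere
\]
\end{proof}

\end{document}
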